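\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\A}{\mathfrak A}
\newcommand{\X}{\mathfrak X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cy}{\mathrm C}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\gp}[1]{\langle #1\rangle}

\begin{document}

\title{Locally finite groups in which every non-abelian subgroup is self-centralizing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the locally finite groups in which each non-abelian subgroup contains its centralizer. The case of finite $p$-groups answers a problem of Berkovich.
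\end{abstract}

\section{Introduction}

We call $H\le G$ \emph{self-centralizing} when every element of $G$ that commutes with $H$ lies in $H$. Let $\X$ be the class of groups whose non-cyclic subgroups all have this property. Continuing \cite{DJMN}, Delizia, Jezernik, Moravec, Nicotera and Parker \cite{DJMNP} classified the locally finite $\X$-groups.

Here the condition is imposed only on the non-abelian subgroups. This defines a much larger subgroup closed class $\A$. Problem~9 of Berkovich \cite{Ber} asks for the finite $p$-groups in $\A$. Delizia, Dietrich, Moravec and Nicotera \cite{DDMN} determined those of maximal class or exponent $p$, as well as the infinite supersoluble $\A$-groups. They left the general problem open; see also \cite{DJMN2}. Other known subclasses are the $p$-groups whose non-abelian subgroups are all $2$-generated \cite{XAZ}, the $2$-groups whose non-abelian subgroups have the same centre \cite{WZ}, and the locally finite groups in which commutativity is transitive \cite{Wu}. Several of our families already occur in these papers.

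Theorem~\ref{pgroups} solves Berkovich's problem for every prime. Theorem~\ref{finite} lists all finite $\A$-groups, and Theorem~\ref{infinite} the infinite locally finite ones. The main results of \cite{DJMNP} on locally finite groups thus extend from $\X$ to $\A$. As in that paper, the lists are structural, and we do not count isomorphism classes within a family. The classification of finite simple groups is not needed. We do use the odd order theorem and theorems of Goldschmidt, Gorenstein--Walter and Suzuki. In Section~3, the case division and the treatment of extraspecial groups and of $\SL_2(q)$ are adapted from \cite{DJMNP}.

Our notation follows \cite{Asc}, with $[x,y]=x^{-1}y^{-1}xy$ and $\Cy_n$ a cyclic group of order $n$. For a $p$-element $t\ne1$, we let $\omega_t$ generate the subgroup of order $p$ in $\gp t$. For odd $q$, the normalizer of $\SL_2(q)$ in $\SL_2(q^2)$ is written $\SL_2(q){\cdot}2$. Given $p$, let $\zeta$ be a primitive complex $p$-th root of unity, let $M_k=\Z[\zeta]/(\zeta-1)^k$, and let $M_\infty$ be the direct limit of the $M_k$. These are the only $\Z[\zeta]$-modules that are $p$-groups and on which $\zeta$ has exactly $p$ fixed points.

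\section{Finite $p$-groups in $\A$}

\begin{theorem}\label{pgroups}
A finite non-abelian $p$-group $G$ is an $\A$-group if and only if one of the following holds.
\begin{enumerate}
\item[(1)] $G$ is metacyclic.
\item[(2)] $G$ has an abelian subgroup $A$ of index $p$ and is of one of four types:
\begin{enumerate}
\item[(I)] $G$ is minimal non-abelian;
\item[(II)] $G$ is $2$-generated of class at least $3$, and $|G:\gp gG'|=p$ for all $g\in G\setminus A$;
\item[(III)] $G=\gp t\ltimes A_0$, where $A_0\cong\Cy_{p^2}\times\Cy_{p^2}$, and $t$ has order $p^m$ and acts as $1+pT$ for a $2\times2$ matrix $T$ over $\GF(p)$ with no eigenvalue in $\GF(p)$;
\item[(IV)] $G=(\gp t\ltimes A_0)\gp b$, where $A_0=M_{k+1}$ with $k\ge1$, the element $t$ has order $p^m\ge p^2$ and acts as $\zeta$, and
\[[A_0,b]=1,\qquad [b,t]=t^{p^{m-1}},\qquad b^p=y[b,t]^{\binom p2}\]
for a generator $y$ of $C_{A_0}(t)$.
\end{enumerate}
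\item[(3)] $p$ is odd and one of the following holds:
\begin{enumerate}
\item[(3a)] $G$ has order $p^5$ and class $3$, and $\gp{g^p,[c,g]}=Z(G)\cong\Cy_p\times\Cy_p$ whenever $g\in G\setminus\Phi(G)$ and $c\in G'\setminus Z(G)$;
\item[(3b)] $|G|\in\{p^6,p^7\}$, $|Z(G)|=p$, and $G$ has an abelian normal subgroup $A$ with $G/A\cong\Cy_p\times\Cy_p$ and $A^p\le Z(G)$; moreover, for each $t\in G\setminus A$, the group $C_A(t)=\gp{t^p}\times Z(G)$ has order $p^2$ and $t^p\notin[\Omega_1(A),t]$;
\item[(3c)] $|G|\in\{p^7,p^8\}$, and $G$ has a normal subgroup $C=\gp c\ltimes A_0$ of type III with $m=2$ and $C=C_G(Z(C))$; moreover each $t\in G\setminus C$ has order $p^3$ and $[c,t,t,t]\ne1$;
\item[(3d)] $p=3$ and $G$ has maximal class;
\item[(3e)] $p=3$, and $G$ has a minimal non-abelian maximal subgroup $C$ such that $Z(C)$ has rank $3$, $G/C'$ has maximal class, and $g^3\notin C^3$ for all $g\in G\setminus C$.
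\end{enumerate}
\item[(4)] $p=2$ and $G$ is one of the following:
\begin{enumerate}
\item[(4a)] a Sylow $2$-subgroup of $\Sz(8)$ or of $\PSU_3(4)$;
\item[(4b)] the group $\gp{t,s}$ of order $2^7$ in which $t^4,s^4$ are central and $c=[t,s]$, with relations
\[t^8=s^8=c^2=1,\quad [c,t]=s^4,\quad [c,s]=t^4s^4;\]
\item[(4c)] the group $\gp{t,s}$ of order $2^{k+5}$, $k\ge1$, with relations
\begin{gather*}
t^{2^{k+2}}=s^8=[t^2,s^2]=1,\quad (ts)^2=s^4,\\
(t^2)^s=t^{-2}y,\quad (s^2)^t=s^{-2}y,
\end{gather*}
where $y=t^4s^4$ if $k=1$, and $y=t^{2^{k+1}}$ if $k\ge2$;
\item[(4d)] the group $\gp{t,s}$ of order $2^{k+5}$, $k\ge2$, with relations
\begin{gather*}
t^{2^{k+2}}=[t^2,s^2]=1,\quad s^8=t^{2^{k+1}},\quad (ts)^2=s^4t^{2^k},\\
(t^2)^s=t^{-2},\quad (s^2)^t=s^6.
\end{gather*}
\end{enumerate}
\end{enumerate}
\end{theorem}

The following examples illustrate part (3); they are not used in the proofs. For $p\ge5$, let $P$ be the Sylow pro-$p$ subgroup of the norm one group of the quaternion division algebra over $\mathbb Q_p$. Then $P/\gamma_4(P)$, $P/\gamma_5(P)$ and $P/\gamma_6(P)$ satisfy (3a), (3b) and (3c), and have orders $p^5$, $p^6$ and $p^8$. For (3e), take a $3$-group $X$ of maximal class and order at least $3^5$ with an abelian maximal subgroup $V$, and a group $Y$ of order $81$ with $\Omega_1(Y)$ non-abelian of order $27$. Form their fibre product over $X/\gamma_3(X)\cong Y/Z(Y)$, matching $V$ with $\Omega_1(Y)$.

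We begin with some elementary facts.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] A locally finite group lies in $\A$ if the centralizers of its elements of prime order do.
\item[(ii)] A finite non-abelian group $G$ lies in $\A$ if and only if $Z(G)\le\Phi(G)$ and its maximal subgroups lie in $\A$. In particular, a $2$-generator $p$-group lies in $\A$ if its maximal subgroups do.
\item[(iii)] Metacyclic $p$-groups and $3$-groups of maximal class lie in $\A$.
\item[(iv)] Let $x,y$ be $p$-elements of an $\A$-group $G$. If $[x,y]$ has order $p$ and commutes with $x$ and $y$, then $C_G(x,y)=\gp{x^p,y^p,[x,y]}$. Hence a non-abelian locally finite $p$-group in $\A$ has finite centre of rank at most $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), argue as in \cite{DJMNP}: if $1\ne x\in C_G(H)$, then $\gp{H,x}$ centralizes an element of prime order. Parts (ii) and (iii) are in \cite[Section~6]{DDMN}. In (iv), the stated subgroup is the centre of $\gp{x,y}$, and every minimal non-abelian $p$-group has generators of this kind.
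\end{proof}

Abelian subgroups will often be written additively. If $t$ normalizes an abelian $p$-group $A$, put
\[\delta_ta=[a,t],\qquad Z_t=C_A(t),\qquad N_t=1+t+\dots+t^{p-1}.\]
Then $N_t=p+\binom p2\delta_t+\dots+\delta_t^{p-1}$. If $t^p\in A$, then $N_t\delta_t=0$ and $(ta)^p=t^p+N_ta$. If also $s$ normalizes $A$ and $[t,s]\in A$, it follows that
\begin{equation}\label{rel}
\delta_s(t^p)=N_t[t,s].
\end{equation}
Conversely, let $t,s$ be commuting automorphisms of $A$ of order $p$, and let $\tau,\sigma,c\in A$ satisfy
\begin{equation}\label{ext}
\delta_t\tau=\delta_s\sigma=0,\qquad \delta_s\tau=N_tc,\qquad \delta_t\sigma=-N_sc.
\end{equation}
Two successive cyclic extensions then give a group $A\gp{t,s}$ of order $p^2|A|$ with $t^p=\tau$, $s^p=\sigma$ and $[t,s]=c$.

Finally, if $G/A\cong\Cy_p\times\Cy_p$, then the norms of the $p+1$ subgroups of order $p$ add up to $p$ plus the norm of $G/A$. Hence
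\begin{equation}\label{norm}
pA\le\sum\nolimits_{t\in G\setminus A}N_tA.
\end{equation}

\begin{lemma}\label{abmax}
Let $G=A\gp t$ be a non-abelian locally finite $p$-group, with $A$ abelian of index $p$. Put $Z=Z(G)$, $\delta=\delta_t$ and $B=\{b\in A:\delta b\in Z\}$. Then $G\in\A$ if and only if
\begin{equation}\tag{$*$}
Z=\gp{g^p,pb,\delta b}\quad\text{for all $g\in tA$ and $b\in B\setminus Z$.}
\end{equation}
This holds exactly when $G$ has one of the types I--IV, with $k=\infty$ allowed in IV, or $G=M_\infty\gp t$ with $t$ acting as $\zeta$. In types II and IV, $Z$ has rank at most $2$.
\end{lemma}

\begin{proof}
Write $N=N_t$. We have $Z=Z_t$, and $\delta$ maps $B/Z$ isomorphically onto $\delta A\cap Z$. This group is elementary abelian, since $N$ acts on it both as $0$ and as $p$. Every non-abelian subgroup contains some $g\in tA$ and some $b\in B\setminus Z$, and $C_G(g,b)=Z$. So Lemma~\ref{basic}(iv) gives the first assertion.

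Assume $(*)$ and let $|B/Z|=p^u$. For $b\in B$ we have $Nb=pb+\binom p2\delta b$, so $Nb$ may replace $pb$ in $(*)$. Also $A/Z\cong\delta A$ is a $\Z[\zeta]$-module. If $\delta A\not\le Z$, then $\delta A$ contains some $b\in B\setminus Z$, and $Nb=0$.

Let $u=1$, so that $A/Z\cong M_k$. If $k$ is finite, then $G$ is $2$-generated because $Z\le\Phi(G)$. For $k=1$ we get type I. For $k>1$ we have $Z=\gp{g^p}+(\delta A\cap Z)$ for all $g\in tA$. This gives type II when $k$ is finite. When $k=\infty$, we have $A=Z+\delta A$ and so $G=(\delta A)\gp t$.

Let $u\ge2$ and use bars for images in $Z/pZ$. Put $Y=\overline{NA}$ and $S_b=\gp{\overline{Nb},\overline{\delta b}}$. As $g^p$ ranges over $t^p+NA$, condition $(*)$ says that each $S_b$ is either $\overline Z$ or a hyperplane containing $Y$ but not $\overline{t^p}$.

Suppose first that $\overline{Nb}\ne0$ for all $b\in B\setminus Z$. Then $A=B$ and $\dim Y=u$. Hence $u=2$ and $S_b=Y$ for all $b\notin Z$, so that $\overline{\delta A}=Y$. If $Y\ne\overline Z$, then $Z=\delta A\oplus\gp{t^p}$. If $Y=\overline Z$, then $Z=\delta A=NA$, and we can choose $t$ of order $p$, with the same conclusion. Choose a basis $a_1,a_2$ of $A$ modulo $Z$ with $Na_i\in\delta A$, and put $A_0=\gp{a_1,a_2}+\delta A$. Then $\gp{pa,\delta a}=\delta A$ for all $a\in A_0\setminus\delta A$. This is type III.

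Otherwise, since $pZ=NZ$, some $b_0\in B\setminus Z$ has $Nb_0=0$. Put $y=\delta b_0$. Then $u=2$, $Z=\gp{t^p}\oplus\gp y$ and $Y\le\gp{\overline y}$. Let $t$ have order $p^m$, put $\omega=t^{p^{m-1}}$, and choose $b$ with $\delta b=\omega$. By $(*)$ we have $\overline{Nb}\ne0$. Changing $b$ modulo $Z$ and scaling $b_0$, we may assume that $Nb=y$. Then $A=A_1+\gp{b,t^p}$, where $A_1=\ker N$. Since $b+Z$ does not meet $A_1$, we have $\omega\notin\delta A_1$. As $pA_1\le\delta A_1$, we can write $A_1=A_0\oplus\gp\omega$ with $\delta A_1\le A_0$. Now $C_{A_0}(t)=\gp y\le\delta A_0$, and $G$ has type IV.

Conversely, type I clearly lies in $\A$. In type II we have $u=1$ and $Z\le\Phi(G)=\gp{g^p}G'$, which gives $(*)$. For $M_\infty\gp t$ we have $u=1$, $Z=\gp{t^p}+(\delta A\cap Z)$ and $NA\le pZ$. In type III we have $Z=pA_0\oplus\gp{t^p}$ and $S_b=Y=\overline{pA_0}$. In type IV we have $Z=\gp{t^p}\oplus\gp y$, and every $S_b$ contains $Y=\gp{\overline y}$. So $(*)$ holds in each case.
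\end{proof}

\begin{lemma}\label{jordan}
Let $G\in\A$, and let a $p$-element $t$ normalize a finite abelian $p$-subgroup $A$ and act non-trivially on $E=\Omega_1(A)$. Choose $x\in E$ with $0\ne y_t=\delta_tx\in C_E(t)$. Then $C_G(x,t)=\gp{t^p,y_t}$. Moreover:
\begin{enumerate}
\item[(i)] either $C_E(t)=\gp{y_t}$, or $C_E(t)=\gp{\omega_t}\oplus\gp{y_t}$ and $\omega_t\notin\delta_tE$; thus $t$ has Jordan type $(n)$ or $(n-1,1)$ on $E$;
\item[(ii)] if $t^p\in A$, then $Z_t=\gp{t^p,y_t}$ and $N_tA\le\gp{t^{p^2},y_t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{basic}(iv) gives the first claim. It applies to every non-zero element of $\delta_tE\cap C_E(t)$, and this gives (i). For (ii), note that each element of $t^p+N_tA$ generates $Z_t/\gp{y_t}$.
\end{proof}

\begin{lemma}\label{rank3}
Let $G\in\A$ be a finite non-abelian $p$-group whose centre has rank $3$. Then $G$ has type I or III, or is a Sylow $2$-subgroup of $\Sz(8)$.
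\end{lemma}

\begin{proof}
Let $E=\Omega_1(Z(G))$ and let $A$ be a maximal abelian normal subgroup. If $t$ has order $p$ modulo $A$, then $A\gp t$ has type I or III, so $\Omega_1(A)=E$ and $\delta_tA\le E$. In type I we have $A=\gp{t^p,a,\delta_ta}$ for $a\in A\setminus Z_t$, and so $\delta_tA\cap pA=0$. In type III we have $A=A_0+\gp{t^p}$ with $pA_0\le E$.

Suppose that $t=g^p$. In type I we have $\delta_ga\in Z_t=\gp{t^p,pa,\delta_ta}$, so $\delta_g^2A\le pA$. Since $\delta_t\equiv\delta_g^p\pmod p$, we get $\delta_tA\le pA$, a contradiction. In type III we have $\delta_gA\le E$, so $g^p$ centralizes $A$, again a contradiction. Thus $G/A$ has exponent $p$. Therefore $[A,G]\le E$ and $G/A$ is elementary abelian.

We claim that $G'\le E$. Suppose that $c=[t,s]\notin E$, so that $H=A\gp{t,s}/A$ has order $p^2$. If $g,g'$ generate $H$, then $c'=[g,g']$ is a non-zero multiple of $c$ modulo $E$. We have $N_gc'\ne0$: for $c'\in Z_g$ because $pc'\ne0$, and for $c'\notin Z_g$ by $(*)$, as $Z_g$ has rank $3$. By \eqref{rel}, $\delta_{g'}(g^p)\ne0$. This excludes type III with $m=2$. Now $E\le pA$ in type III with $m\ge3$, but not in type I. So all the groups $A\gp g$ have the same type.

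Suppose that it is type I. Then $Z_t$ and $Z_s$ are distinct maximal subgroups of $A$ containing $E+pA$, so $|E:E\cap pA|\le p$. Hence some $g$, non-trivial in $H$, has $\delta_gc\in pA$, and then $\delta_gc=0$. But now $\delta_{g'}(g^p)=pc'\in\delta_{g'}A\cap pA=0$, a contradiction.

Suppose that it is type III. Define $T_g\in\mathrm{End}(E)$ by $T_g(pa)=\delta_ga$ for $a\in\Omega_2(A)$. This is linear in $g\in H$. For $g$ non-trivial, the characteristic polynomial of $T_g$ is $Xf_g(X)$ with $f_g$ an irreducible quadratic. So $f_g(X)$ is an anisotropic quadratic form in the three variables $(g,X)$, contrary to the Chevalley--Warning theorem. This proves the claim.

Hence $\Phi(G)=Z(G)=Z$. Put $V=G/Z$ and define $q\colon V\to Z/Z^p$ by taking $p$-th powers. For non-commuting $x,y$, the images of $x^p,y^p,[x,y]$ form a basis of $Z/Z^p$. So $q$ vanishes only at $0$, and $q(x)=q(y)$ forces first $[x,y]=1$ and then $x=y$ in $V$. Thus $\dim V\le3$.

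By Lemma~\ref{abmax} we may assume that $G$ has no abelian maximal subgroup. Then $\dim V=3$ and independent elements of $V$ never commute. If $p$ is odd, then $q$ is linear and $x\wedge y\mapsto\det(q(x),q(y),[x,y])$ is an anisotropic quadratic form on $\Lambda^2V$, which is impossible.

So $p=2$. Commutation maps $\Lambda^2V$ onto $Z/Z^2$, whence $Z=E$. Squaring is a bijection $V\to E$ that carries no line (subgroup of order $4$) to a line. Up to isomorphism there is just one pair of Fano planes on the same seven points with no common line, and a special $2$-group is determined by its squaring map. So $G$ is unique. In a Sylow $2$-subgroup of $\Sz(8)$, squaring is given by the map $\alpha\mapsto\alpha^5$ of $\GF(8)$, which has the stated property.
\end{proof}

\begin{lemma}\label{III}
Let $C=\gp c\ltimes A_0$ be a proper normal subgroup of a finite $p$-group $G$, of type III with $m\ge2$. Put $E=\Omega_1(Z(C))$, $A=A_0\oplus\gp{c^p}$ and $W=C'$, and suppose that $C=C_G(E)$. Then $m=2$, and $G$ centralizes $W$ and $A/E$. For $t\in G\setminus C$ we have $t^p\in A$ and $a_t=[c,t]\in A$. The map $t\mapsto y_t=\delta_t(c^p)=N_ca_t$ embeds $G/C$ in $W$.
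\end{lemma}

\begin{proof}
The subgroup $A$ is characteristic in $C$. The maps $a\mapsto[a,c]$ and $a\mapsto pa$ induce $G$-isomorphisms from $A/Z(C)$ onto $W$ and onto $pA/pZ(C)\cong W$. They differ by $T$, so $G$ acts on $W$ inside the centralizer of $T$, which is a field. Hence $G$ centralizes $W$ and $A/Z(C)$. If $m\ge3$, it also centralizes $\Omega_1(pZ(C))$, and therefore $E$. So $m=2$, and $G/C$ embeds in $\mathrm{Hom}(E/W,W)$. Elements of $C\setminus A$ have their $p$-th powers in $E\setminus W$, so they do not commute with $t$. Thus $t^p\in A$.
\end{proof}

In the next four lemmas, $G$ is a finite $p$-group in $\A$ that is not metacyclic, has no abelian maximal subgroup, and is not a $3$-group of maximal class.

First let $p$ be odd. By Blackburn \cite{Bla} (see \cite[Theorem~13.7]{Ber}), a $p$-group with no normal elementary abelian subgroup of order $p^3$ is metacyclic, or is a $3$-group of maximal class, or has $\Omega_1$ non-abelian of order $p^3$. In the last case $\Omega_1(G)$ would be self-centralizing, so that $|G|\le p^4$ and $G$ would have an abelian maximal subgroup. Hence we may fix a maximal normal elementary abelian subgroup $E$ of rank $n\ge3$. Put $C=C_G(E)$.

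\begin{lemma}\label{odd1}
If $p$ is odd and $C$ is abelian, then (3a) or (3b) holds.
\end{lemma}

\begin{proof}
Write $A=C$. Then $\Omega_1(A)=E$ and $|G:A|\ge p^2$. If $t^p\notin A$, then $C_E(t^p)=\ker\delta_t^p$ has rank at least $p$, contrary to Lemma~\ref{jordan}. So $G/A$ has exponent $p$.

Let $H=G_0/A$ be any subgroup of order $p^2$, and put $W=C_E(H)$. Below, $t,s$ generate $H$ and $c=[t,s]$. Call $t$ \emph{regular} on a section if it has a single Jordan block there. By Lemma~\ref{jordan}, $|W|\le p^2$, $y_t\in W$, and $t$ is regular on $E/C_E(t)$. The non-trivial elements of $H$ cannot all be regular on an $H$-section of rank at least $2$, since one of them centralizes an invariant plane.

\emph{Case 1: $|W|=p^2$.} Then $C_E(t)=W$ for all $t$, so $n=3$. For a fixed $x\in E\setminus W$, the map $t\mapsto y_t=\delta_tx$ is an isomorphism $H\to W$. As $Z(G_0)/\gp{y_t}$ is cyclic for every $t$, we have $Z(G_0)=W$. The element $s$ induces an automorphism of order at most $p$ on the cyclic group $Z_t/\gp{y_t}$. Hence $\delta_sZ_t\le W$, and so $pZ_t\le Z(G_0)$. Thus $N_tA\le W$, and $pA\le W$ by \eqref{norm}. It follows that $\delta_tA\le E$. Since $\delta_t\delta_s=\delta_s\delta_t$ and $y_t,y_s$ are independent, in fact $\delta_tA\le W$. Therefore $N_t=p$ and $\delta_s(t^p)=pc$.

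If $pc=0$, then $t^p\in W$ for all $t$. So $pA=N_tA\le\gp{y_t}$ for all $t$, and $A=E$.

If $pc\ne0$, then $t^p\notin W$ for all $t$, so $t^{p^2}\in W\setminus\gp{y_t}$. Choose $t$ with $y_t\in\gp{pc}$, and then $s$ with $y_s\in\gp{t^{p^2}}$. Now $pA=W$ and $A=\gp{t^p,c}+E$. Also $|\delta_tA|=|A:Z_t|=p^2$, so $\delta_tc\notin\gp{y_t}$. As $\delta_t(s^p)=-pc\in\gp{y_t}$, we get $s^p\in\gp{t^p}+E$. This gives $s^{p^2}\in\gp{y_s}$, a contradiction.

So $A=E$ and $|G_0|=p^5$. If $c\in W$, then the commutator map $\Lambda^2(G_0/W)\to W$ has a kernel, and $G_0$ has an abelian maximal subgroup. Otherwise $G_0$ satisfies (3a), by Lemma~\ref{jordan}(ii).

\emph{Case 2: $|W|=p$.} Let $U/W=C_{E/W}(H)$. This group embeds in $\mathrm{Hom}(H,W)$, and $U$ contains every $C_E(t)$. Some $s$ has $|C_E(s)|=p^2$. For any such $s$, the subgroup $Z_s=\gp{s^p}\oplus W$ is normal in $G_0$ while $\omega_s$ is not central. So $s^p$ has order $p$, $N_sA\le W$, $Z(G_0)=W$, and $N_sc=-\delta_t(s^p)\ne0$.

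If $t$ is regular on $E$, then $Z_t$ is cyclic, and $s$ acts on it with order at most $p$ and fixed subgroup $W$. So $|Z_t|\le p^2$, and again $N_tA\le W$. By \eqref{norm}, $pA\le W$. Hence $|A:E|\le p$ and $\delta_tA\le E$ for all $t$.

Suppose that $|U|=p^2$. Take $s$ centralizing $U$; then $t$ is regular on $E$. On $E$, the map $\delta_s$ is a polynomial in $\delta_t$ with kernel $U$, so it has Jordan type $(\lceil n/2\rceil,\lfloor n/2\rfloor)$. Thus $n=3$ and $N_sE=0$. It follows that $c\notin E$, $|A|=p^4$ and $|\delta_sA|=p^2$. If $|Z_t|=p^2$, then $A=Z_t+E$ and $\delta_sA\le W$, which is false. So $Z_t=W$, and $A$ is uniserial under $t$ with $\delta_tA=E$. Then $N_tc=pc+\delta_t^{p-1}c\ne0$, because $\delta_t^2c\notin W$ if $p=3$, while $\delta_t^{p-1}=0$ and $pc\ne0$ if $p\ge5$. But $N_tc=\delta_s(t^p)=0$, a contradiction.

So $|U|=p^3$. Every $t$ then has $|C_E(t)|=p^2$ and is regular on $E/U$, whence $n\le4$ and $|A|\le p^5$. As $N_sU=0$, we have $A\ne U$. By Lemma~\ref{jordan}(i), $G_0$ satisfies (3b).

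It remains to show that $G=G_0$. If $|G:A|\ge p^3$, we can choose $H$ to centralize a normal subgroup of order $p^2$ in $E$. Case~1 gives $n=3$, so $G/A$ is the full unitriangular group on $E$. A regular element and the centre of that group generate a subgroup $H$ with $|W|=p$ and $|U|=p^2$, which we have excluded.
\end{proof}

\begin{lemma}\label{odd2}
If $p$ is odd and $C$ is non-abelian, then (3c) or (3e) holds.
\end{lemma}

\begin{proof}
Here $n=3$ and $C$ has type I or III by Lemma~\ref{rank3}. In particular $C\ne G$. Let $t\in G\setminus C$.

Suppose that $C$ has type I. Then $Z(C)=C^p\times C'$, and $G/C$ acts faithfully on $\Omega_1(C^p)$, which has rank $2$. So $|G:C|=p$ and $C_E(t)=\gp y\times C'$, where $y=y_t\in C^p$. By Lemma~\ref{jordan}, $t^p\ne1$ and $\omega_t\notin C^p$. Hence $t^p$ has order $p$ and lies in $(\gp y\times C')\setminus C^p$.

This holds for all $t$. So in $V=C/C'$ we have $N_tV\le\gp y\le\delta_tV$, and therefore $pV\le\delta_tV$. The $\Z[\zeta]$-module $M=\delta_tV$ has rank at most $2$, and $pM=\delta_t(pV)\ne0$. This forces $p=3$. If $M=3V$, then $\delta_tM=3M=\delta_t^2M$, giving $3M=0$. So $|C_V(t)|=|V:M|=3$, the group $G/C'$ has maximal class, and (3e) holds.

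Suppose that $C$ has type III, and use the notation of Lemma~\ref{III}. Then $y_t=pa_t$, $Z_t=\gp{t^p}\oplus\gp{y_t}$ and $\delta_t^2A\le\gp{y_t}$. Hence
\[W=pA\le N_tA+\gp{y_t}\le\gp{t^{p^2},y_t}.\]
So $t$ has order $p^3$ and $A=\gp{t^p,a_t}+E$. Moreover $\delta_tA=\gp{\delta_ta_t,y_t}$ has order $|A:Z_t|=p^2$. Replacing $t$ by $tc^i$ leaves $y_t$ unchanged and adds $iTy_t$ to $\delta_ta_t$. If $\delta_ta_t\in W$, a suitable $i$ would therefore give $|\delta_tA|=p$. Hence $\delta_ta_t\notin W$, that is, $[c,t,t,t]\ne1$. This is (3c).
\end{proof}

Now let $p=2$. A $2$-group with a self-centralizing non-abelian subgroup of order $8$ has maximal class \cite[Proposition~10.17]{Ber}, and so is metacyclic. Thus $G$ has no non-abelian subgroup of order $8$. Any two involutions therefore commute, and $E=\Omega_1(G)$ is elementary abelian. It is non-cyclic since $G$ is not metacyclic. It has rank at most $3$, by Lemma~\ref{basic}(iv) if it is central and by Lemma~\ref{jordan} otherwise.

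\begin{lemma}\label{two1}
If $p=2$ and $|E|=8$, then $G$ is a Sylow $2$-subgroup of $\Sz(8)$ or the group (4b).
\end{lemma}

\begin{proof}
By Lemma~\ref{rank3} we may assume that $C=C_G(E)\ne G$. If $t$ had order $4$ on $E$, then $\omega_t\in C_E(t)=\delta_{t^2}E$, contrary to Lemma~\ref{jordan}(i) applied to $t^2$. So every $t\notin C$ is a transvection on $E$, and $C_E(t)=\gp{\omega_t}\oplus\gp{y_t}$. Fix $x\in E$ with $\delta_tx=y_t$. We need the following fact.

\smallskip
(F) \emph{Let $D\ge E$ be abelian and normalized by $t$, with $t^2\in D$. Then $D=\gp{t^2}\oplus\gp a\oplus\gp x$, where either $a=y_t$, or $a$ and $t^2$ have order at least $4$, $t$ inverts $a$, and $y_t=\omega_t+\omega_a$. In particular, if $t^2\in E$, then $D=E$.}
\smallskip

To see this, apply Lemma~\ref{abmax} to $D\gp t$, whose centre is $Z=\gp{t^2}\oplus\gp{y_t}$. If $u=1$, then $N_t$ does not vanish on $B\setminus Z=x+Z$, so $D=B$ and the first alternative holds. If $u\ge2$, the type is IV because $E$ is not central, and $m\ge3$ because $D$ has rank $3$. Then $A_0=\gp a$, and adding to $b$ the elements of order $4$ in $\gp a$ and $\gp{t^2}$ gives an involution $x$ with $\delta_tx=\omega_t+\omega_a$.

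Suppose that $C$ is non-abelian. Lemma~\ref{rank3} leaves three cases. If $C$ is a Sylow $2$-subgroup of $\Sz(8)$, then squaring maps the line $C_{C/E}(t)$ onto the line $C_E(t)$, which is impossible.

If $C$ has type III, use Lemma~\ref{III}. By (F) we have $t^2\notin E$, so $t^4\in W\setminus\gp{y_t}$. The same holds for $(tc)^4=t^4+2a_t$. But $y_t=(1+T)(2a_t)$ shows that $2a_t\in W\setminus\gp{y_t}$ as well. This is impossible, as $|W|=4$.

If $C$ has type I, write $C=\gp{a,b}$ with $|a|\ge|b|\ge4$ and $Z(C)=\gp{a^2}\times\gp{b^2}\times C'$. Suppose that $|a|\ge8$. The elements of $E$ that are squares in $C$ form a normal complement $E_0$ to $C'$ in $E$. Then $C_{E_0}(t)=\gp{y_t}$, so $\omega_t\notin E_0$ and $t^2\in E$. This contradicts (F) for $D=Z(C)$. Suppose that $|a|=4$. Then $a^2,b^2,(ab)^2$ form a basis of $E$ that $t$ permutes, so we may assume that $t$ swaps $aE$ and $bE$. Now $t^2\in\gp{ab}E$ and $(ta)^2\in t^2abE$, so we can choose $t$ with $t^2\in E$. This contradicts (F) for $D=\gp{ab}E$.

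Hence $A=C$ is abelian and $G/A\cong\Cy_2\times\Cy_2$. Let $t,s$ generate $G$ modulo $A$, and put $c=[t,s]$ and $W=C_E(G)$.

Suppose that $|W|=2$. Then $Z_t=\gp{t^2}\oplus W$ is normal and $\omega_t$ is not central, so $t^2\in E\setminus W$ and $A=E$. The elements $t^2,s^2,(ts)^2$ are distinct modulo $W$, so $c\in W$. Then \eqref{rel} makes $t^2$ central, a contradiction.

So $|W|=4$, and $t\mapsto y_t$ is an isomorphism $G/A\to W$. If $A=E$, then $G/W$ is elementary abelian and, as in Case~1 of Lemma~\ref{odd1}, $G$ has an abelian maximal subgroup. So $A$ has exponent $e\ge4$. If $(e/2)A$ had order $2$, then by (F) it would be a subgroup of $W$ different from every $\gp{y_t}$. Hence the second alternative of (F) holds for all $t$, with $|t^2|=|a|=e$. If $e\ge8$, each $t$ acts on $\Omega_2(2A)\cong\Cy_4\times\Cy_4$ as $1+2T_t$, where $T_t$ has trace $1$. This is impossible, as $T_{ts}=T_t+T_s$. Thus $e=4$.

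Now $\delta_tA=W$ and $Z_t=\gp{t^2}+W$. For $b\in A$, we have $\delta_tb\in\gp{y_t}$ exactly when $2b\in\gp{\omega_t}$. Since $(ts)^2\equiv t^2+s^2+c$ modulo $W$, we have $2c=\omega_t+\omega_s+\omega_{ts}$.

Suppose that $2c\ne0$. Two of the three summands then coincide, and we may assume that $\omega_t=\omega_s=y_t+y_s$ and $2c=\omega_{ts}=y_t$. Then $\delta_s(t^2)=2c+\delta_tc\ne0$, so $t^2-s^2\in E\setminus W$. Hence $y_t=\delta_t(s^2)=2c+\delta_sc$. This gives $\delta_sc=0$ and $2c\in\gp{\omega_s}$, a contradiction.

So $2c=0$, and $\omega_t,\omega_s,\omega_{ts}$ are distinct. Then $\delta_s(t^2)\ne0$, so $c\in E\setminus W$. Choose $s$ with $\omega_s=y_t$. Since $y_s\ne\omega_s$ and $y_{ts}\ne\omega_{ts}$, we have $y_s=\omega_t+\omega_s$. Thus $G=\gp{t,s}$ has order $2^7$ and satisfies the relations (4b), which define a group of order at most $2^7$.
\end{proof}

\begin{lemma}\label{two2}
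If $p=2$ and $|E|=4$, then $G$ is a Sylow $2$-subgroup of $\PSU_3(4)$ or one of the groups (4c), (4d).
\end{lemma}

\begin{proof}
A minimal non-metacyclic $2$-group is $\Cy_2^3$, $\mathrm Q_8\times\Cy_2$, $\mathrm Q_8\circ\Cy_4$, or the group $Q$ of type IV with $k=1$ and $m=2$; see \cite{Bla}. So $G$ contains $Q$, and $Z(Q)=E$. Put $G_0=C_G(E)$.

Let $U\ge E$ be an abelian normal subgroup of $G$ of exponent at most $4$ and of largest order. By Alperin's theorem \cite[III.12.1]{Hup}, $U$ contains all elements of order at most $4$ in $C=C_G(U)$. Suppose that $|U|\le8$. Then $|G_0:C|\le4$ and $Q\cap C\le U$. So $|U|=8$, $G_0=QC$, and $[w,Q]=E$ for all $w\in U\setminus E$. If $C>U$, then $C$ contains a subgroup $\Cy_8\times\Cy_2$ that is normal in $G$. Its squares form a normal subgroup $\gp w$ of order $4$, which is impossible. So $G_0=Q$. But $Q$ has a characteristic subgroup $\Cy_4\times\Cy_4$, against the choice of $U$. Hence $U\cong\Cy_4\times\Cy_4$.

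Each $g\in G_0$ acts on $U$ by $\delta_gw=T_g(2w)$, where $T_g\in\mathrm{End}(E)$. This identifies $G_0/C$ with an additive group $\mathcal T$ of matrices. Let $g\in G_0\setminus C$. If $|g|\ge8$, then $T_g$ has kernel $\gp{\omega_g}$. If $|g|=4$, then $U\gp g$ has type IV by Lemma~\ref{abmax}, as it has no involution outside $E$; so $T_g$ is an involution in $\GL_2(2)$. Thus $\mathcal T$ meets the subfield $\GF(4)$ of $\mathrm{End}(E)$ trivially, and $|\mathcal T|\le4$.

As $Q\not\le C$, some $r\in G_0\setminus C$ has order $4$. Put $J=T_r$, and let $y\ne0$ be the vector fixed by $J$. Lemma~\ref{basic}(iv) gives $C_C(r)=E$. Let $A\ge U$ be a maximal abelian normal subgroup of $G$. Then $A\gp r$ has type IV with $m=2$, so
\[A\cong\Cy_{2^{k+1}}\times\Cy_4,\qquad N_rA=\gp y,\qquad r^2\in E\setminus\gp y.\]
If $k\ge2$, then $y$ is the only involution in $4A$.

We claim that $A=C$. Otherwise take $K\trianglelefteq G$ with $A<K\le C$ and $|K:A|=2$. Since $U\le Z(K)$, the group $K$ has type I. So $v\mapsto v^4$ is a homomorphism on $K$ with kernel $U$, and its image $\Phi(K)^2$ contains $E$. Choose $v\in K$ with $v^4\in E\setminus\gp y$. Then $v^r\in vU$ commutes with $v$, so $vv^r\in C_C(r)=E$. But $(vv^r)^2=(1+J)v^4\ne0$. This proves the claim, and there are now three cases.

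(a) \emph{$G=G_0$, and all three non-zero elements of $\mathcal T$ are involutions.} They fix different vectors, so $k=1$. Let $t,s$ generate $G$ modulo $A$, and let $y_t,y_s$ be the fixed vectors of $T_t,T_s$. By \eqref{rel}, $2[t,s]\in\gp{y_t}\cap\gp{y_s}=0$. As $\delta_tA=E$, we may take $[t,s]=1$. We have $t^2\notin\gp{y_t}$, $s^2\notin\gp{y_s}$ and $t^2+s^2\notin\gp{y_t+y_s}$. Up to swapping $t$ and $s$, this gives $t^2=y_s$ and $s^2=y_t+y_s$. So $G$ is unique.

(b) \emph{$G=G_0$, and $\mathcal T=\{0,J,T_t,T_s\}$ with $T_t,T_s$ singular.} We may take $r=ts$. Put $\tau=t^2$ and $\sigma=s^2$. Both have order at least $4$, and $\omega_t\ne\omega_s$ because $J$ is invertible. By Lemma~\ref{basic}(iv), every element of $\tau+N_tA$ generates $Z_t/E$. So $N_tA\le\gp{2\tau}+E$, and similarly for $s$. By \eqref{norm}, $2A\le\gp{2\tau,2\sigma}$. Hence $A=\gp\tau\oplus\gp\sigma$.

(c) \emph{$G\ne G_0$.} As $\mathcal T$ contains one or three involutions, we can choose $r$ so that $G$ fixes $J$. Elements of $G\setminus G_0$ then act on $E$ as $J$, and fix only $0$ and $J$ in $\mathcal T$. If $gA$ had order $4$, we would have $g\notin G_0$ and $g^2\in rA$, so that $g$ would move $g^4\in E\setminus\gp y$. So $G/A$ is elementary abelian, and it has order $4$. Write $r=ts$ with $t,s\notin G_0$, and put $\tau=t^2$ and $\sigma=s^2$. Both have order at least $4$, as $G$ has no non-abelian subgroup of order $8$. By Lemma~\ref{jordan}, $Z_t=\gp\tau$ and $N_tA\le\gp{2\tau}$, and similarly for $s$. So \eqref{norm} gives $A=\gp{\tau,\sigma}$. Also $\gp\tau\cap\gp\sigma=Z_t\cap Z_r=\gp y$.

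In (b) and (c), write $N_r\tau=\varepsilon y$ and $N_r\sigma=\varepsilon'y$ with $\varepsilon,\varepsilon'\in\GF(2)$. Then
\begin{equation}\label{twist}
\tau^s=-\tau+\varepsilon y,\qquad \sigma^t=-\sigma+\varepsilon'y.
\end{equation}
Expanding $(ts)^2(st)^2$ with these rules gives $r^2+(r^2)^t=(\varepsilon+\varepsilon')y$. So $\varepsilon=\varepsilon'$ in (b), and $\varepsilon\ne\varepsilon'$ in (c). Replacing $t$ by $t^{-1}$ negates $\tau$ and adds $\varepsilon y$ to $r^2$.

In (b) we may assume that $\omega_s\ne y$. Then $|\sigma|=4$ and $\varepsilon=\varepsilon'=1$. If $k\ge2$, then $y=\omega_t$. If $k=1$, then $N_r\tau\ne0$ gives $y=\omega_t+\omega_s$. Inverting $t$ if necessary, we have $r^2=2\sigma$. These are the relations (4c).

In (c) we have $|\tau||\sigma|=2^{k+4}$, so we may assume that $|\tau|=2^{k+1}\ge|\sigma|=8$. The element $b=\sigma+2^{k-2}\tau$ lies in $U$ and $2b\notin\gp y$, so $N_rb=y$. Hence $\varepsilon'=1$ and $\varepsilon=0$, after swapping $t$ and $s$ if necessary when $k=2$. Inverting $t$ if necessary, we have $r^2=2\sigma+2^{k-1}\tau$. These are the relations (4d). Both sets of relations define groups of order at most $2^{k+5}=|G|$.

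Finally, let $P$ be a Sylow $2$-subgroup of $\PSU_3(4)$. Then $P/Z(P)=\GF(16)$ and $Z(P)=\GF(4)$, with squaring map $\alpha\mapsto\alpha^5$. Non-central elements have abelian centralizers, of order $16$. No $\xi$ satisfies $\xi^5=(1+\xi)^5=1$, so $P$ has no subgroup $\mathrm Q_8$, and every non-abelian subgroup contains $Z(P)$. Thus $P\in\A$. It has three involutions, needs four generators and has no abelian maximal subgroup, so it is the group in (a).
\end{proof}

\begin{lemma}\label{converse}
The groups in parts (3) and (4) of Theorem~\ref{pgroups} lie in $\A$, and those in (4b)--(4d) have the stated orders.
\end{lemma}

\begin{proof}
We use Lemma~\ref{basic}(ii) and $(*)$ throughout. Case (3d) is in Lemma~\ref{basic}(iii). In (3a), $G$ is $2$-generated and its maximal subgroups are minimal non-abelian.

In (3b), let $t\notin A$ and $0\ne\delta_tb\in Z_t$. If $\delta_tb\in Z(G)$, then $Z_t=\gp{t^p,\delta_tb}$. The normal subgroup $\delta_t\Omega_1(A)\cap Z_t$ is proper in $Z_t$, hence central. So if $\delta_tb\notin Z(G)$, then $pb\ne0$ and $Z_t=\gp{pb,\delta_tb}$. Thus $A\gp t\in\A$. As $t^p$ is not central, $C_G(t)\le A\gp t$. It remains to consider subgroups containing $t$ and some $s\notin A\gp t$. Such a subgroup contains $\gp{[t^p,s]}=Z(G)=C_G(t,s)$.

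In (3c), use Lemma~\ref{III}. We have $\delta_ta_t\in E\setminus W$ and $t^p\in A\setminus E$. So $A=\gp{t^p,a_t}+E$ and $t^{p^2}\notin\gp{y_t}$. Comparing orders gives $\delta_tA=\gp{\delta_ta_t,y_t}$ and $Z_t=\gp{t^p,y_t}$, and these intersect in $\gp{y_t}$. So $A\gp t\in\A$ for every $t\notin C$. Since $C\gp t$ is $2$-generated with Frattini subgroup $A$, it lies in $\A$.

Suppose that $|G:C|=p^2$. If $G/A$ were abelian, \eqref{rel} would give $\delta_s(t^p)\in W$, and hence $\gp{t^{p^2}}=\gp{s^{p^2}}$, for all $t,s\notin C$. This fails when $y_s\in\gp{t^{p^2}}$. So $\Phi(G)=C$, and $G\in\A$.

In (3e), $G$ is $2$-generated and $A=\Phi(G)$ is abelian. For $g\notin C$, the group $C_{C/C'}(g)$ has order $3$. Hence $Z_g=\gp y\times C'$, where $\gp y=\delta_g\Omega_1(C^3)$. Both $\delta_gA$ and its image in $C/C'$ have order $|A|/9$, so $\delta_gA\cap Z_g=\gp y$. Since $g^3\in Z_g\setminus\gp y$, we have $A\gp g\in\A$. So $G\in\A$.

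In (4a), the second group was treated in Lemma~\ref{two2}. In the first, any two non-commuting elements generate a subgroup containing the centre, and the centre is their centralizer.

For (4b), let $A=\gp\tau\oplus\gp\sigma\oplus\gp c\cong\Cy_4\times\Cy_4\times\Cy_2$. Let $\delta_t$ and $\delta_s$ send $(\tau,\sigma,c)$ to $(0,2\tau+2\sigma,2\sigma)$ and $(2\sigma,0,2\tau+2\sigma)$ respectively. Then \eqref{ext} holds, so the group exists. For $g\notin A$ we have $Z_g=\gp{g^2}+2A$ and $\delta_gc\notin\gp{g^4}$. Each $b\in A\setminus Z_g$ has $2b\notin\gp{g^4}$ or $b\in c+Z_g$. So $(*)$ holds in all three maximal subgroups.

For (4c) and (4d), let $A=\gp{\tau,\sigma}$ be as in Lemma~\ref{two2}, with the action \eqref{twist}. Let $e\in A$ be the prescribed value of $(ts)^2$, and put $c=-\tau+\sigma+\varepsilon'y+e$. Since $N_te=N_se=(\varepsilon+\varepsilon')y$, the equations \eqref{ext} hold. The resulting group has order $2^{k+5}$ and satisfies $(ts)^2=e$.

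The maximal subgroups $A\gp t$ and $A\gp s$ are metacyclic. Indeed, if $k\ge2$, then $\gp\tau$ is normal in $A\gp s$, while $t$ normalizes $\gp{\sigma+2^{k-1}\tau}$ in (4c) and $\gp\sigma$ in (4d). If $k=1$, then $\gp t$ and $\gp s$ are normal in these two subgroups. The third maximal subgroup $A\gp r$, with $r=ts$, has centre $\Omega_1(A)$ and $B=\Omega_2(A)$. For $b\in B\setminus\Omega_1(A)$ we have $2b=y$ or $N_rb=y$, and all squares of elements of $rA$ lie in $e+\gp y$. So $(*)$ holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pgroups}]
Combine Lemmas~\ref{basic}(iii), \ref{abmax} and \ref{odd1}--\ref{converse}.
\end{proof}

\section{Finite $\A$-groups}

\begin{theorem}\label{finite}
A finite non-abelian group $G$ is an $\A$-group if and only if one of the following holds.
\begin{enumerate}
\item[(1)] $G$ is a $p$-group listed in Theorem~\ref{pgroups}.
\item[(2)] $F^*(G)$ is nilpotent and one of the following holds:
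\begin{enumerate}
\item[(2a)] $G$ is a Frobenius group whose kernel and complement are $\A$-groups;
\item[(2b)] $G=Q\ltimes V$, where $Q$ is a $q$-group, $V$ is an abelian $q'$-group, $Q_0=C_Q(V)$ is abelian, $1<Q_0<Q$, and each element of $Q\setminus Q_0$ acts fixed point freely on $V$; moreover, either $Q$ is cyclic, or $|Q:Q_0|=q$ and $C_{Q_0}(x)=\gp{x^q}$ for all $x\in Q\setminus Q_0$;
\item[(2c)] $G=(\gp\phi\ltimes R)\ltimes\GF(p^p)$, where $\phi$ is the Frobenius automorphism and $R\ne1$ is a multiplicative subgroup of order dividing $(p^p-1)/(p-1)$;
\item[(2d)] $G\cong\SL_2(3)$ or $\SL_2(3){\cdot}2$; or $G=\Cy_n\ltimes P$ with $\Cy_n$ acting faithfully and centralizing $Z(P)$, where either $P$ is extraspecial of order $p^3$ and exponent $p$ and $n>1$ is an odd divisor of $p+1$, or $P$ is a Sylow $2$-subgroup of $\PSU_3(4)$ and $n=5$.
\end{enumerate}
\item[(3)] $F^*(G)$ is quasisimple and $G$ is one of the following:
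\begin{enumerate}
\item[(3a)] $\SL_2(2^n)$ with $n\ge2$;
\item[(3b)] $\Sz(8)$, $\PSL_2(9)$, $\mathrm{Mat}(10)$, or $\PSL_2(p)$ for a Fermat or Mersenne prime $p>5$;
\item[(3c)] $\SL_2(q)$ or $\SL_2(q){\cdot}2$, where $q=9$ or $q\ge5$ is a Fermat prime.
\end{enumerate}
\end{enumerate}
\end{theorem}

In (2a) the kernel is nilpotent, so it is abelian or occurs in Theorem~\ref{pgroups}. The complement has only cyclic abelian subgroups, so it is an $\X$-group and occurs in \cite[Theorem~2.1]{DJMNP}. In (2b), a non-cyclic $Q$ satisfies $(*)$ and has cyclic centre, so it has type I or II.

For the rest of this section, $G$ is a finite non-nilpotent $\A$-group. A non-abelian nilpotent $\A$-group is clearly a $p$-group.

\begin{lemma}\label{coprime}
\begin{enumerate}
\item[(i)] If $x\in G$ normalizes, but does not centralize, an abelian subgroup $V$ of order prime to $|x|$, then $C_V(x)=1$ and $C_G(V\gp x)\le\gp x$.
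\item[(ii)] If $Z(G)\ne1$, then all involutions of $G$ lie in $O_2(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $[V,x]\gp x$ is non-abelian and its centre lies in $\gp x$, which gives (i). By the Baer--Suzuki theorem, an involution outside $O_2(G)$ lies in a dihedral subgroup with trivial centre. This gives (ii).
\end{proof}

\begin{lemma}\label{special}
Suppose that $P=F^*(G)$ is a $p$-group and that a $p'$-element $x\ne1$ centralizes $Z(P)$. Then (2d) holds.
\end{lemma}

\begin{proof}
By Lemma~\ref{coprime}, $x$ centralizes every abelian subgroup of $P$ that it normalizes. So $Q=[P,x]$ is special and $C_Q(x)=Z(Q)$, by \cite[24.7]{Asc}. Let $d\in C_P(x)$ and $Q_1/Z(Q)=C_{Q/Z(Q)}(d)$. The map $v\mapsto[v,d]$ is an $x$-equivariant homomorphism $Q_1\to Z(Q)$, so $d$ centralizes $[Q_1,x]$. That subgroup is non-abelian, so $d\in Q$. Thus $P=Q$. Put $Z=Z(P)$.

A non-trivial $p'$-element that does not centralize $Z$ is fixed point free on $P$, by Lemma~\ref{coprime}. So all non-trivial $p'$-elements are fixed point free on $P/Z$.

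Let $p$ be odd. The $p$-th power map $P/Z\to Z$ is an $x$-equivariant homomorphism, so $P$ has exponent $p$. Then $Z$ lies in a non-abelian subgroup of order $p^3$, so $P$ is extraspecial, and $P\in\A$ forces $|P|=p^3$. Now $G/P\le\GL_2(p)$ and $O_p(G/P)=1$. A non-trivial $p'$-element centralizing $Z$ leaves no line of $P/Z$ invariant. Hence $G/P$ does not contain $-1$, so it does not contain $\SL_2(p)$, and it is therefore a $p'$-group.

Write $G=H\ltimes P$. The group $H_0=C_H(Z)$ is abelian because it is centralized by $Z$. So it is cyclic of odd order dividing $p+1$. As $|H:H_0|$ divides $p-1$, if $H\ne H_0$ then some $h\in H\setminus H_0$ has prime order. Lemma~\ref{coprime}, applied to $Z\gp h$, gives $C_{H_0}(h)=1$. So $H_0\gp h$ is a Frobenius group, and $h$ has fixed points on $P/Z$. This contradiction shows that $H=H_0$.

Let $p=2$. If $P$ has a non-abelian subgroup of order $8$, then it has maximal class, so $P\cong\mathrm Q_8$. Then $G/Z\cong\Alt(4)$ or $\Sym(4)$, and $G$ has a unique involution by Lemma~\ref{coprime}(ii). Thus $G\cong\SL_2(3)$ or $\SL_2(3){\cdot}2$.

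Otherwise $\Omega_1(P)$ is abelian, so it equals $Z$. For $v\in P\setminus Z$, the elements $v$ and $v^x$ have the same square, so they do not commute. Hence $Z=\gp{v^2,[v,v^x]}$ has order $4$, and $|P/Z|\ge8$. If $|P/Z|=8$, then $x$ is transitive on the non-trivial elements of $P/Z$, giving $|\Phi(P)|=2$. So $P$ needs at least four generators, and by Theorem~\ref{pgroups} it is a Sylow $2$-subgroup of $\PSU_3(4)$.

In the groups of order $2^7$ in that theorem, every maximal subgroup is metacyclic or has an abelian maximal subgroup. So $P$ is a Sylow subgroup of $G$, and $G=H\ltimes P$ with $|H|$ dividing $15$. An element of order $3$ centralizing $Z$ would yield a subgroup $\gp{v,v^x}\cong\mathrm Q_8$. So $x$ has order $5$. Lemma~\ref{coprime} then shows that $H$, being cyclic, has no element of order $3$.
\end{proof}

\begin{lemma}\label{fpf}
Suppose that $P=F^*(G)$ is a $p$-group and that no non-trivial $p'$-element centralizes $Z(P)$. Then (2a) or (2c) holds.
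\end{lemma}

\begin{proof}
By Lemma~\ref{coprime}, all non-trivial $p'$-elements are fixed point free on $P$. If $p$ does not divide $|G:P|$, we have (2a). Assume that it does. No $p$-element $t\ne1$ commutes with a $p'$-element $x\ne1$, since $t$ would centralize $C_{Z(P)}(t)\gp x$.

We show that $G$ is soluble. If $p$ is odd, an involution would invert $P$. It would then be central modulo $P$, and so would commute with an element of order $p$. Hence $|G|$ is odd. If $p=2$, then $G/P$ acts faithfully on $\Omega_1(Z(P))$, which has rank at most $3$ by Lemma~\ref{jordan}. As elements of order $3$ are fixed point free, $G/P$ is a proper subgroup of $\GL_3(2)$.

Let $R$ be a complement to $P$ in the preimage of the $p'$-group $F(G/P)$. Then $N=N_G(R)$ is a complement to $P$ in $G$. For $t\in N$ of order $p$, the group $R\gp t$ is Frobenius. So each chief factor of $PR\gp t$ inside $P$ is a free $\GF(p)\gp t$-module, and hence $|P|=|C_P(t)|^p$. Lemma~\ref{jordan}, applied to $Z(P)$, gives $|C_P(t)|=p$. Thus $P$ is a single chief factor, of order $p^p$.

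The nilpotent Frobenius complement $R$ has odd order, since $t$ is fixed point free on it. So $R$ is cyclic. As $|R|\equiv1\pmod p$, it has no faithful representation of degree $1$ over $\GF(p)$. By Clifford's theorem it is irreducible on $P$. Therefore $P=\GF(p^p)$ and $N\le\Gamma\mathrm L_1(p^p)$. The linear elements of $N$ form the group $R=F(N)$, and we may take $t=\phi$ by Sylow's theorem or Hilbert's Theorem~90. Finally $R=[R,\phi]$ consists of $(p-1)$-th powers, so (2c) holds.
\end{proof}

\begin{lemma}\label{mixed}
Suppose that $A=F^*(G)$ is nilpotent but not of prime power order. Then (2a) or (2b) holds.
\end{lemma}

\begin{proof}
Here $A$ is abelian. For a prime $r$, let $x$ be an $r$-element outside $A$. If $x$ centralized $A_{r'}$, then $A_{r'}\ne1$ would centralize the non-abelian $r$-group $A_r\gp x$. So $x$ is fixed point free on $A_{r'}$, and $C_{A_r}(x)\le\gp x$. Thus the Sylow subgroups of $G/A$ are cyclic or quaternion. Also, if $A_r\ne1$, then no element of order $r$ lies outside $A$.

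If $|A|$ and $|G:A|$ are coprime, Lemma~\ref{coprime} gives (2a). So let the prime $q$ divide both, and suppose that $G/A$ is not a $q$-group. Then $G/A$ has a subgroup $L/A$ of order $qr$ for some prime $r\ne q$. Indeed, by Frobenius' normal complement theorem, either a Sylow $q$-subgroup normalizes a non-trivial $r$-subgroup, or an element of order $r$ normalizes a non-trivial $q$-subgroup; and each of these subgroups has a unique minimal subgroup.

If the subgroup of order $r$ is normal in $L/A$, the Frattini argument shows that $L/A_{q'}$ splits over $A_q$. This gives an element of order $q$ outside $A$, a contradiction. Otherwise $L/A$ is a Frobenius group whose kernel is fixed point free on $A_{q'}$. Its elements of order $r$ then have fixed points on $A_{q'}$, so $A_r\ne1$. The previous argument now applies with $q$ and $r$ interchanged.

Hence $G=Q\ltimes V$, where $Q$ is a Sylow $q$-subgroup, $V=A_{q'}$ and $Q_0=A_q$. If $|Q:Q_0|=q$, we are done. Otherwise let $x\in Q$ have order $q^2$ modulo $Q_0$. Then $C_{Q_0}(x^q)=\gp{x^{q^2}}=C_{Q_0}(x)$. If $x$ did not centralize $Q_0$, some $b\in Q_0$ would have $\delta_xb$ of order $q$ and fixed by $x$; then $x^q$ would centralize $b$, a contradiction. So $Q_0$ is cyclic, and $Q$ has a unique subgroup of order $q$. A proper quotient of a quaternion group is neither quaternion nor cyclic of order at least $4$. Therefore $Q$ is cyclic.
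\end{proof}

\begin{lemma}\label{quasi}
If $F^*(G)$ is not nilpotent, then part (3) of Theorem~\ref{finite} holds.
\end{lemma}

\begin{proof}
A component $L$ of $G$ is self-centralizing, so $L=F^*(G)$. Let $S$ be a Sylow $2$-subgroup of $L$.

Suppose that $Z(L)\ne1$. An involution of $L/Z(L)$ inverts an element of odd prime order. So a $2$-element $t$ acts non-trivially on an abelian subgroup of odd order, and $Z(L)\le\gp t$ by Lemma~\ref{coprime}(i). By Lemma~\ref{coprime}(ii), $G$ has a unique involution. Hence its Sylow $2$-subgroups are quaternion and $|Z(L)|=2$.

The Gorenstein--Walter theorem on groups with dihedral Sylow $2$-subgroups \cite[Section~16.3]{Gor} gives $L/Z(L)\cong\Alt(7)$ or $\PSL_2(q)$ with $q$ odd. Subgroups of odd order do not contain $Z(L)$, so they are abelian. This excludes $\Alt(7)$ and forces $q-1$ to be a power of $2$. So $q$ is $9$ or a Fermat prime. As $G/Z(L)$ has dihedral Sylow $2$-subgroups, it is $\PSL_2(q)$ or $\PGL_2(q)$, and (3c) holds.

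Now let $L$ be simple. Suppose that $S$ has no dihedral subgroup of order $8$. Then $\Omega_1(S)$ is abelian and strongly closed in $S$. By Goldschmidt's theorem \cite{Gol}, $L$ is $\SL_2(2^n)$, $\Sz(2^n)$, $\PSU_3(2^n)$, $\PSL_2(q)$ with $q\equiv\pm3\pmod8$, or a group with an involution centralizer $\Cy_2\times\PSL_2(q)$.

No subgroup of $G$ is the direct product of a non-abelian group and a non-trivial group. This excludes the last family. It excludes $\PSU_3(2^n)$, in which $\SL_2(2^n)$ is centralized by a non-trivial torus. It also excludes dihedral subgroups of order $4m$ unless $m$ is a power of $2$, and so leaves only $q=5$ in the fourth family. By Lemma~\ref{basic}(iv), only $n=3$ survives among the Suzuki groups.

If $S$ does contain a dihedral subgroup of order $8$, then $S$ is dihedral or semidihedral, and $L$ has one class of involutions by Thompson's transfer lemma. Let $C$ be the centralizer in $L$ of $Z(S)$. By Lemma~\ref{coprime}(ii), $\Omega_1(S)=\Omega_1(O_2(C))$ is normal in $C$. It is dihedral of order at least $8$ and self-centralizing, so $C$ is a $2$-group. By Suzuki \cite{Suz}, the simple groups whose involution centralizers are $2$-groups are $\SL_2(2^n)$, $\Sz(2^n)$, $\PSL_3(4)$, $\PSL_2(9)$ and $\PSL_2(p)$ for Fermat and Mersenne primes $p$. Only the last two families have such an $S$.

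It remains to consider $G>L$. Field automorphisms of $\SL_2(2^n)$, $\Sz(8)$ and $\PSL_2(9)$ centralize a non-abelian subgroup. For odd $q>3$, the group $\PGL_2(q)$ contains a dihedral subgroup of order $4m$ with $m>1$ odd. This leaves only $\mathrm{Mat}(10)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
Necessity follows from Theorem~\ref{pgroups} and Lemmas~\ref{special}--\ref{quasi}. We check sufficiency.

In (2a), the centralizer of a non-trivial element lies in the kernel or in a complement. In (2c), (3a) and (3b), it is abelian or lies in a Sylow subgroup. The relevant Sylow subgroups are $\Cy_p\wr\Cy_p$, dihedral and semidihedral groups, and the Sylow $2$-subgroup of $\Sz(8)$, all of which occur in Theorem~\ref{pgroups}. So Lemma~\ref{basic}(i) applies.

In (2b), a non-abelian subgroup $H$ contains a conjugate of an element of $Q\setminus Q_0$, so we may assume that it contains $x\in Q\setminus Q_0$. Then $C_G(H)\le C_Q(x)$. If $Q$ is not cyclic, this group is $\gp x$. If $Q$ is cyclic, then $H\cap V\ne1$, so $C_G(H)\le Q_0\le\gp x$.

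In the groups $\Cy_n\ltimes P$ of (2d), every non-trivial element of $\Cy_n$ is irreducible on $P/Z(P)$. So a non-abelian subgroup either contains $P$ or lies in $P$, and in both cases its centralizer lies in $P$ and hence in the subgroup itself.

Finally, the groups $\SL_2(q)$ and $\SL_2(q){\cdot}2$ in (2d) and (3c) lie in $\SL_2(q^2)$. So the centralizer of a non-abelian subgroup is $\{\pm1\}$. By Dickson's theorem \cite[II.8.27]{Hup}, subgroups of odd order are abelian. Hence every non-abelian subgroup contains $-1$.
\end{proof}

\section{Infinite locally finite $\A$-groups}

\begin{theorem}\label{infinite}
An infinite non-abelian locally finite group $G$ is an $\A$-group if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $G=M_\infty\gp t$, where $t$ is a $p$-element acting as $\zeta$, or $G$ has type IV with $k=\infty$;
\item[(ii)] $G=H\ltimes N$, where $H$ and $N$ are non-trivial $\A$-groups and each non-trivial element of $H$ acts fixed point freely on $N$;
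\item[(iii)] $G=Q\ltimes V$ as in Theorem~\ref{finite}(2b), with ``locally cyclic'' in place of ``cyclic'';
\item[(iv)] $G\cong\SL_2(F)$ for an infinite locally finite field $F$ of characteristic $2$.
\end{enumerate}
In (ii), $N$ is abelian or a $p$-group, and $H$ is abelian, finite, or as in (i) or (iii).
\end{theorem}

\begin{proof}
The groups in (i) lie in $\A$ by Lemma~\ref{abmax}. For (ii)--(iv), the arguments used in the finite case apply unchanged.

Let $G\in\A$, and consider the finite subgroups containing a fixed finite non-abelian subgroup. Those belonging to one of the families of Theorem~\ref{finite} form a local system $\mathcal L$, and $\mathcal L$ contains an infinite ascending chain. In (2c) and (2d), exactly one prime has non-abelian Sylow subgroups, and this prime bounds the order of the group. So these families contain no infinite chain. Nor do (3b) and (3c), since the insoluble subgroups of $\PGL_2(p)$ are $\Alt(5)$, $\PSL_2(p)$ and $\PGL_2(p)$. Four families remain.

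Suppose that $\mathcal L$ consists of $p$-groups. Then $G$ is a \v Cernikov group by \cite[Section~3]{DDMN}. Let $D$ be its divisible part. Finite non-abelian subgroups have finite centralizers, so $A=C_G(D)$ is abelian. Let $tA$ be a central element of order $p$ in $G/A$. Lemma~\ref{abmax}, applied to $A\gp t$, shows that $D\cong M_\infty$ with $t$ acting as $\zeta$. So $G/A$ embeds in the unit group of $\Z_p[\zeta]$, whose finite $p$-subgroups have order at most $p$. Hence $G=A\gp t$, and (i) holds.

Suppose that $\mathcal L$ consists of Frobenius groups. Every non-trivial subgroup of a finite Frobenius complement has non-trivial centre \cite[V.8.18]{Hup}. So if $X\le Y$ in $\mathcal L$, the kernel of $Y$ meets $X$ in the kernel of $X$. Let $N$ be the union of the kernels.

We claim that $Z(G/N)\ne1$. This is clear if $G/N$ is abelian. Otherwise the finite non-abelian subgroups of $G/N$ are $\A$-groups with non-trivial centres. These centres decrease as the subgroups increase, so they have non-trivial intersection. This proves the claim.

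Choose $x$ with $1\ne xN\in Z(G/N)$. Working in members of $\mathcal L$, we see that $C_N(x)=1$ and $xN=x^N$. So $H=C_G(x)$ is a complement to $N$, and (ii) holds. Here $N$ is locally nilpotent, and $H$ contains no finite Frobenius group. This gives the last sentence of the theorem.

Suppose that $\mathcal L$ consists of groups as in (2b). If $X\le Y$ in $\mathcal L$, then $1\ne Z(Y)\le Z(X)$, so the prime $q$ is the same for both. Moreover $O_{q'}(X)=X\cap O_{q'}(Y)$ and $O_q(X)=X\cap O_q(Y)$. Let $V$ and $Q_0$ be the unions of the $O_{q'}(X)$ and of the $O_q(X)$. The preceding argument gives a complement $Q/Q_0$ to $VQ_0/Q_0$ in $G/Q_0$. Every finite subgroup of $Q$ lies in a Sylow $q$-subgroup of a member of $\mathcal L$, so (iii) holds.

Finally, suppose that $\mathcal L$ consists of groups $\SL_2(2^n)$. Then $G$ is insoluble, and commutativity is transitive on its non-trivial elements. By Wu \cite{Wu}, a locally finite group with these two properties is $\SL_2(F)$ for a locally finite field $F$ of characteristic $2$.
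\end{proof}

Since all abelian groups lie in $\A$, Theorems~\ref{pgroups}, \ref{finite} and \ref{infinite} account for every locally finite $\A$-group.

\begin{thebibliography}{99}
\bibitem{Asc} M. Aschbacher, \emph{Finite Group Theory}, Cambridge University Press, 1986.
\bibitem{Ber} Y. Berkovich, \emph{Groups of Prime Power Order}, Vol.~1, de Gruyter, 2008.
\bibitem{Bla} N. Blackburn, Generalizations of certain elementary theorems on $p$-groups, \emph{Proc. London Math. Soc.} (3) 11 (1961), 1--22.
\bibitem{DDMN} C. Delizia, H. Dietrich, P. Moravec, C. Nicotera, Groups in which every non-abelian subgroup is self-centralizing, \emph{J. Algebra} 462 (2016); arXiv:1510.06545.
\bibitem{DJMN} C. Delizia, U. Jezernik, P. Moravec, C. Nicotera, Groups in which every non-cyclic subgroup contains its centralizer, \emph{J. Algebra Appl.} 13 (2014); arXiv:1305.4236.
\bibitem{DJMN2} C. Delizia, U. Jezernik, P. Moravec, C. Nicotera, Groups in which every non-abelian subgroup is self-normalized, arXiv:1607.07366.
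\bibitem{DJMNP} C. Delizia, U. Jezernik, P. Moravec, C. Nicotera, C. Parker, Locally finite groups in which every non-cyclic subgroup is self-centralizing, \emph{J. Pure Appl. Algebra} 221 (2017); arXiv:1606.01669.
\bibitem{Gol} D. M. Goldschmidt, $2$-fusion in finite groups, \emph{Ann. of Math.} 99 (1974), 70--117.
\bibitem{Gor} D. Gorenstein, \emph{Finite Groups}, Harper \& Row, 1968.
\bibitem{Hup} B. Huppert, \emph{Endliche Gruppen I}, Springer, 1967.
\bibitem{Suz} M. Suzuki, Finite groups with nilpotent centralizers, \emph{Trans. Amer. Math. Soc.} 99 (1961), 425--470; On a class of doubly transitive groups, \emph{Ann. of Math.} 75 (1962), 105--145.
\bibitem{WZ} L. Wang, Q. Zhang, Finite $2$-groups whose non-abelian subgroups have the same center, \emph{J. Group Theory} 17 (2014), 689--703.
\bibitem{Wu} Y.-F. Wu, Groups in which commutativity is a transitive relation, \emph{J. Algebra} 207 (1998), 165--181.
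\bibitem{XAZ} M. Xu, L. An, Q. Zhang, Finite $p$-groups all of whose non-abelian proper subgroups are generated by two elements, \emph{J. Algebra} 319 (2008), 3603--3620.
\end{thebibliography}

\end{document}
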